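\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RD}{\mathcal{RD}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bX}{\mathbf{X}}
\DeclareMathOperator{\artanh}{artanh}
\allowdisplaybreaks

\begin{document}
\title{A Square-Root Law for Distributed Source Coding with Highly Correlated Components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lossy distributed compression is studied for two sources with components that agree with probability at least $1-\epsilon$. For such sources, the inner bound of Shirani and Pradhan approaches the common component region with a penalty of order at least $\epsilon^{1/3}$. A new single-letter inner bound is derived using exact channel simulation. It contains their region, needs no condition on the test channel or the blocklength, and has penalty $O(\sqrt{\epsilon\log(1/\epsilon)})$. The exponent $1/2$ is shown to be optimal: in the binary one-help-one problem, every code loses $\Omega(\sqrt{\epsilon})$. In the same problem, the $k$-letter Berger-Tung region loses $\Theta(\frac{\log k}{k})$ for $2\le k\le\sqrt{\epsilon^{-1}\log(1/\epsilon)}$. As a consequence, the two-encoder rate-distortion region has no single-letter or finite-letter characterization of the usual form, in which the auxiliary variables are generated by a family of test channels that does not depend on the source distribution.
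\end{abstract}

\section{Introduction}
In lossy distributed source coding (DSC), each of two encoders describes one of two correlated memoryless sources. A decoder receives both descriptions and must reproduce the sources within prescribed distortions. The encoders cannot communicate, so any coordination between them has to be extracted from the sources. We study how much of this coordination survives when parts of the two observations agree in all but a fraction $\epsilon$ of the positions.

The lossless problem was solved by Slepian and Wolf \cite{SW}. For the lossy problem, the standard inner bound is that of Berger and Tung (BT) \cite{Berger,Tung}. It is tight for quadratic Gaussian sources \cite{WTV} and under logarithmic loss \cite{CW}. Chen, Sun and Xu \cite{CSX} recently proved that it is also tight at low distortions, for full-support sources and distortion functions that vanish exactly on the diagonal. It is not tight in general. Wagner, Kelly and Altu\u{g} \cite{WKA} showed that when the sources have a common component (CC), the encoders gain by quantizing it in the same way. Their region reduces to the BT region under an arbitrarily small perturbation that removes the common component. This reflects the fragility of common information under block processing \cite{GK,Wit}.

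Shirani and Pradhan \cite{SP} recovered part of the gain for components that disagree with a small probability $\epsilon$. In their Finite Length Matrix Coding (FLMC) scheme, both encoders apply the same quantizer of fixed length $n$, and a second layer of long codes follows. Related schemes have been developed for channels \cite{Pad}. The FLMC penalty has two parts. One is of order $n\epsilon$, the probability that the inputs of the two quantizers differ. The other is of order at least $n^{-1/2}$, and comes from controlling the joint type at the quantizer output. The total is at least of order $\epsilon^{1/3}$. We know of no better general bound in this regime, and of no converse that identifies the correct order.

This paper shows that the correct exponent is $1/2$. We keep the two-layer architecture of \cite{SP}, but replace the first layer by an exact simulation of the test channel, obtained from the strong functional representation lemma of Li and El Gamal \cite{LE}. The resulting region (Theorem \ref{thm:main}) contains the FLMC region and has penalty $O(\sqrt{\epsilon\log(1/\epsilon)})$.

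Most of the work lies in the converse (Theorem \ref{thm:BOHO}). In the binary example of \cite{WKA,SP}, it shows that every code, of any length and structure, loses at least a constant times $\sqrt{\epsilon}$. The two bounds differ by a factor $\sqrt{\log(1/\epsilon)}$, and we do not determine whether this factor is necessary. The converse also has a structural consequence. Entropies change by $O(\epsilon\log(1/\epsilon))$ when the source distribution moves by $\epsilon$, which is much less than $\sqrt\epsilon$. Therefore no finite-letter formula built from a fixed family of test channels describes the DSC region (Corollary \ref{cor:formula}).

The converse has two parts. First, in a nearly optimal code, the second encoder can predict almost every symbol of a nearly optimal quantization made by the first. Second, a quantizer within $\eta$ of the rate-distortion function has substantial Fourier weight at degrees of order at least $1/\eta$, so noise makes it hard to predict. A spectral analysis of encoders was used in \cite{SP2} to study random single-letter code ensembles. The bound here is quantitative and holds for every quantizer. Other notions of stability for source codes, which concern the compressed string, are studied in \cite{MCW,WG}.

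Section \ref{sec:prelim} fixes the notation and recalls earlier results. Section \ref{sec:main} states the new region, and Section \ref{sec:ach} proves that it is achievable. Section \ref{sec:BOHO} treats the binary example and its consequences. The converse is proved in Section \ref{sec:conv}, and Section \ref{sec:conc} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
All alphabets are finite, and $\log$ has base $2$. We write $[1,n]=\{1,\ldots,n\}$ and $a*b=a(1-b)+b(1-a)$. The binary entropy function is $h_b$, its derivative is $h_b'(a)=\log\frac{1-a}{a}$, and $\bar h_b(a)\triangleq h_b(\min\{a,\frac12\})$. The binary divergence is $d_b(a\|b)$, and $d_H$ is the Hamming distance. Conditional divergences are averaged over the conditioning variable:
\[
D(P_{A|B}\|P'_{A|B})=\E\log\frac{P_{A|B}(A|B)}{P'_{A|B}(A|B)}.
\]
The transition probability of a binary symmetric channel with crossover probability $a$ is $B_a(y|x)$. The same symbol is used for its memoryless extension.

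\subsection{Problem Formulation}
A distributed source consists of a distribution $P_{X_1,X_2}$ on $\cX_1\times\cX_2$ and distortion functions $d_i:\cX_i\times\widehat{\cX}_i\to[0,d_{i,max}]$, $i\in\{1,2\}$. The source letters are independent and identically distributed (i.i.d.).

\begin{Definition}[\textbf{Achievable Region}]
In a code of length $n$, Encoder $i$ maps $X_i^n$ to an index in $[1,\Theta_i]$, and the decoder maps the two indices to $(\widehat X_1^n,\widehat X_2^n)$. A tuple $(R_1,R_2,\Delta_1,\Delta_2)$ is achievable if for every $\nu>0$ and all large $n$, some code of length $n$ satisfies
\[
\frac1n\log\Theta_i\le R_i+\nu,\qquad \frac1n\sum_{j=1}^n\E\, d_i\big(X_i(j),\widehat X_i(j)\big)\le\Delta_i+\nu,\qquad i\in\{1,2\}.
\]
The set $\RD^*$ of achievable tuples is closed and convex.
\end{Definition}

\subsection{Prior Works}
\begin{Theorem}[\textbf{BT Region} \cite{Berger,Tung}; see {\cite[Ch.~12]{EK}}]\label{thm:BT}
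Let $(X_1,X_2,Q,V_1,V_2)$ have distribution $P_{X_1,X_2}P_QP_{V_1|X_1,Q}P_{V_2|X_2,Q}$, and let $\widehat X_1,\widehat X_2$ be functions of $(Q,V_1,V_2)$. A tuple is achievable if $\Delta_i\ge\E\,d_i(X_i,\widehat X_i)$ for $i\in\{1,2\}$ and
\[
R_1\ge I(X_1;V_1|V_2,Q),\quad R_2\ge I(X_2;V_2|V_1,Q),\quad R_1+R_2\ge I(X_1,X_2;V_1,V_2|Q).
\]
\end{Theorem}

Apply the theorem to the source $(X_1^k,X_2^k)$, divide the rates and total distortions by $k$, and take the closure of the union. This gives the \emph{$k$-letter BT region} $\RD^{(k)}_{BT}\subseteq\RD^*$.

The next definition collects the auxiliary variables of \cite{WKA,SP}.

\begin{Definition}[\textbf{$\epsilon$-Correlated Configuration}]
A configuration consists of functions $f_i:\cX_i\to\cS$, channels $P_{W|S}$, $P_{U_1|X_1,W}$, $P_{U_2|X_2,W}$, and reconstructions $\widehat X_i=g_i(W,U_1,U_2)$. Let $S_i=f_i(X_i)$. The configuration is $\epsilon$-correlated if $P(S_1\ne S_2)\le\epsilon$. Under the distribution
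\begin{equation}\label{eq:law}
P_{X_1,X_2}(x_1,x_2)\,P_{W|S}(w|f_1(x_1))\,P_{U_1|X_1,W}(u_1|x_1,w)\,P_{U_2|X_2,W}(u_2|x_2,w),
\end{equation}
define $\bar d_i\triangleq\E\,d_i(X_i,\widehat X_i)$ and
\[
I_1\triangleq I(X_1;U_1|U_2,W),\quad I_2\triangleq I(X_2;U_2|U_1,W),\quad I_0\triangleq I(X_1,X_2;U_1,U_2,W).
\]
\end{Definition}

The region $\RD_{CC}$ of \cite{WKA} is the closed convex hull of the tuples satisfying
\begin{equation}\label{eq:CC}
R_1\ge I_1,\quad R_2\ge I_2,\quad R_1+R_2\ge I_0,\quad \Delta_i\ge\bar d_i
\end{equation}
for some $0$-correlated configuration. Let $\delta_n\triangleq1-(1-\epsilon)^n$, so that $\delta_n\le n\epsilon$. The region $\RD_{FLMC}$ of \cite[Theorem 3]{SP} allows $\epsilon$-correlated configurations and replaces \eqref{eq:CC} by
\begin{equation}\label{eq:FLMC}
\begin{aligned}
R_1&\ge I_1+E_n+\Gamma_n+\Lambda_n, & R_2&\ge I_2+E_n+\Gamma_n,\\
R_1+R_2&\ge I_0+E_n+\Gamma_n+\Lambda_n+\theta_n,\qquad & \Delta_i&\ge\bar d_i+2x_nd_{i,max}.
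\end{aligned}
\end{equation}
The penalties depend on the blocklength $n$ and on a typicality parameter $\tau$. They require $P_{S_1,W}$ to be strictly positive, $\epsilon\le\frac13$, and $n$ to lie in an interval determined by $P_{S_1,W}$ and $\epsilon$. The properties of these penalties that we use are listed in Appendix \ref{app:contain}.

\begin{Lemma}[\textbf{Strong Functional Representation} {\cite[Theorem 1]{LE}}]\label{lem:SFRL}
For any pair $(S,W)$ on finite alphabets, there are a finite-valued $Q$ independent of $S$ and a function $\varphi$ such that $(S,\varphi(S,Q))$ has the distribution of $(S,W)$, and
\[
H(\varphi(S,Q)|Q)\le I(S;W)+\log(I(S;W)+1)+4 .
\]
\end{Lemma}

\section{The New Achievable Rate-distortion Region}\label{sec:main}
In the new scheme, both encoders run the same exact simulator of $n$ uses of $P_{W|S}$, each on its own component. We call this \emph{Finite Length Channel Simulation} (FLCS).

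\begin{Theorem}[\textbf{FLCS Achievable Region}]\label{thm:main}
Consider any distributed source, any $\epsilon\in[0,1]$, any $\epsilon$-correlated configuration, and any $n\ge1$. Define
\[
\Pi_{i,n}\triangleq\frac{\bar h_b(\delta_n)}{n}+\delta_n\log|\cX_i|,\qquad
\vartheta_n\triangleq\frac{\log(nI(S_1;W)+1)+4}{n}.
\]
Every tuple satisfying
\begin{align}
R_i&\ge I_i+\Pi_{i,n},\qquad i\in\{1,2\},\label{eq:m1}\\
R_1+R_2&\ge I_0+\Pi_{2,n}+\vartheta_n,\label{eq:m2}\\
\Delta_i&\ge\bar d_i+\delta_nd_{i,max},\qquad i\in\{1,2\},\label{eq:m3}
\end{align}
belongs to $\RD^{(n)}_{BT}$. Hence the closed convex hull $\RD_{FLCS}$ of all such tuples is contained in $\RD^*$.
\end{Theorem}

\begin{Remark}
The penalties do not involve the auxiliary alphabets or the smallest probability in the test channel. The constant in $\vartheta_n$ can be reduced using \cite{Li26}. Theorem \ref{thm:BOHO} shows that a term of order $\frac{\log n}{n}$ cannot be avoided within $\RD^{(n)}_{BT}$.
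\end{Remark}

\begin{Corollary}\label{cor:sqrt}
Let $\epsilon\in(0,\frac12]$, $t=\sqrt{\epsilon\log(1/\epsilon)}$ and $K=\max\{1,\log|\cX_1|,\log|\cX_2|\}$. For every $\epsilon$-correlated configuration, all tuples satisfying
\[
R_i\ge I_i+3Kt,\qquad R_1+R_2\ge I_0+11Kt,\qquad\Delta_i\ge\bar d_i+2t\,d_{i,max},\qquad i\in\{1,2\},
\]
are achievable.
\end{Corollary}
\begin{proof}
Take $n=\lceil t/\epsilon\rceil$. Then $n\le2t/\epsilon\le2/\epsilon$, $\delta_n\le2t$, and $\frac1n\le t/\log(1/\epsilon)\le t$. So $\Pi_{i,n}\le3Kt$. Since $I(S_1;W)\le K$,
\[
\vartheta_n\le\frac{6+\log K+\log(1/\epsilon)}{\log(1/\epsilon)}\,t\le8Kt.\qedhere
\]
\end{proof}

\begin{Proposition}\label{prop:contain}
For every distributed source, $\RD_{CC}\cup\RD_{FLMC}\subseteq\RD_{FLCS}$. Moreover, every admissible choice of parameters in \eqref{eq:FLMC} has $2x_n\ge\epsilon^{1/3}$.
\end{Proposition}

The proof is in Appendix \ref{app:contain}. Strict inclusion is shown in Section \ref{sec:BOHO}.

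\section{Proof of Theorem \ref{thm:main}: Achievability of the FLCS Region}\label{sec:ach}
We construct auxiliary variables for Theorem \ref{thm:BT} on the block $\bX=(X_1^n,X_2^n)$. We then compare them with ideal variables for which the two encoders share the same quantization.

\textbf{Step 1.} Construction.
Apply Lemma \ref{lem:SFRL} to $n$ independent copies of $(S_1,W)$. Take $Q$ independent of $\bX$, and define $\varphi$ arbitrarily on inputs of probability zero. Let $W_i^n=\varphi(S_i^n,Q)$ for $i\in\{1,2\}$. Then
\begin{equation}\label{eq:HW}
H(W_1^n|Q)\le nI(S_1;W)+n\vartheta_n .
\end{equation}
Let $M$ be the indicator of $\{S_1^n\ne S_2^n\}$. It is a function of $\bX$ with $P(M=1)\le\delta_n$, and $W_1^n=W_2^n$ when $M=0$.

Given $(\bX,Q)$, generate three sequences independently, using memoryless channels:
\begin{itemize}
\item $U_1^n$ from $(X_1^n,W_1^n)$ through $P_{U_1|X_1,W}$;
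\item $\widetilde U_2^n$ from $(X_2^n,W_1^n)$ through $P_{U_2|X_2,W}$;
\item $\overline U_2^n$ from $(X_2^n,W_2^n)$ through $P_{U_2|X_2,W}$.
\end{itemize}
Set $U_2^n=\widetilde U_2^n$ if $M=0$, and $U_2^n=\overline U_2^n$ otherwise. Given $(\bX,Q)$, the sequence $U_2^n$ is independent of $U_1^n$ and has the distribution of $\overline U_2^n$, which depends only on $(X_2^n,Q)$. So the variables $V_i\triangleq(W_i^n,U_i^n)$ have the factorization required in Theorem \ref{thm:BT}.

Define the ideal variables $\widetilde V_1\triangleq V_1$ and $\widetilde V_2\triangleq(W_1^n,\widetilde U_2^n)$, and write $\widetilde U_1^n=U_1^n$. Because the simulation is exact, $(\bX,W_1^n,\widetilde U_1^n,\widetilde U_2^n)$ is i.i.d.\ with distribution \eqref{eq:law}. When $M=0$, we have $(V_1,V_2)=(\widetilde V_1,\widetilde V_2)$.

\textbf{Step 2.} Individual rates.
Let $\{i,j\}=\{1,2\}$. Given $(X_i^n,Q)$, the variable $V_i$ is independent of $(X_j^n,V_j,M)$. Therefore
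\begin{align*}
I(X_i^n;V_i|V_j,Q)=I(\bX;V_i|V_j,Q)&\le\bar h_b(\delta_n)+I(\bX;V_i|V_j,Q,M),\\
I(\bX;V_i|V_j,Q,M=1)=I(X_i^n;V_i|V_j,Q,M=1)&\le n\log|\cX_i|.
\end{align*}
For the remaining term,
\begin{align*}
P(M=0)\,I(\bX;V_i|V_j,Q,M=0)&\le I(\bX;\widetilde V_i|\widetilde V_j,Q,M)\\
&\stackrel{(a)}{\le}I(\bX;\widetilde V_i|\widetilde V_j,Q)\\
&=H(\widetilde U_i^n|W_1^n,\widetilde U_j^n,Q)-nH(U_i|X_i,W)\stackrel{(b)}{\le}nI_i .
\end{align*}
Here (a) holds because $M$ is a function of $\bX$. In (b) we drop the conditioning on $Q$ and use the i.i.d.\ property. Altogether,
\begin{equation}\label{eq:indiv}
I(X_i^n;V_i|V_j,Q)\le n(I_i+\Pi_{i,n}).
\end{equation}

\textbf{Step 3.} Sum rate.
By the chain rule,
\[
I(\bX;V_1,V_2|Q)=H(W_1^n|Q)+I(\bX;U_1^n|W_1^n,Q)+I(X_2^n;V_2|V_1,Q).
\]
As in (b), the middle term is at most $nI(X_1;U_1|W)$. We also have $I_0=I(S_1;W)+I(X_1;U_1|W)+I_2$. By \eqref{eq:HW} and \eqref{eq:indiv}, the sum is at most $n(I_0+\Pi_{2,n}+\vartheta_n)$.

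\textbf{Step 4.} Distortion.
The decoder applies $g_i$ letter by letter to $(W_1^n,U_1^n,U_2^n)$. When $M=0$, this equals the reconstruction from the ideal variables, whose expected distortion per letter is $\bar d_i$. The expected distortion is thus at most $\bar d_i+\delta_nd_{i,max}$. The result follows from Theorem \ref{thm:BT}. \qed

\section{Binary One Help One Example}\label{sec:BOHO}
We now show that no coding scheme can improve the exponent in Corollary \ref{cor:sqrt}. We use the example of \cite{WKA,SP}, written over $\{-1,1\}$.

\begin{Example}
Let $X,Z,E$ be independent signs with $P(X=-1)=\frac12$, $P(Z=-1)=p$ and $P(E=-1)=\epsilon$, where $p,\epsilon\in(0,\frac12)$. Encoder 1, the helper, observes $X_1=XE$. Encoder 2 observes $X_2=(X,Z)$. The decoder reconstructs $Y=XZ$ under Hamming distortion. That is, $d_1=0$, and $d_2((x,z),(\hat x,\hat z))$ is the indicator of $xz\ne\hat x\hat z$. This is the binary one-help-one (BOHO) problem.
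\end{Example}

Fix $\delta\in(0,\frac12)$, put $q=p*\delta$, and fix a distortion $\gamma\in(0,q)$. Let
\[
r_1=1-h_b(\delta),\qquad r_2=h_b(q)-h_b(\gamma).
\]
When $\epsilon=0$, the CC scheme achieves $(r_1,r_2,0,\gamma)$ \cite{WKA}. For $\epsilon>0$, define the rate losses
\begin{align*}
L(\epsilon)&\triangleq\min\{R_2:(r_1,R_2,0,\gamma)\in\RD^*\}-r_2,\\
L_k(\epsilon)&\triangleq\min\{R_2:(r_1,R_2,0,\gamma)\in\RD_{BT}^{(k)}\}-r_2 .
\end{align*}
To account for losses in both rates and the distortion at once, define
\[
\mathsf{e}(R_1,R_2,\Delta_2)\triangleq\kappa(R_1-r_1)+(R_2-r_2)+\beta(\Delta_2-\gamma),
\]
where $\kappa=(1-2p)h_b'(q)/h_b'(\delta)\in(0,1)$ and $\beta=h_b'(\gamma)$. From here on, $c$ and $C$ denote positive constants that depend only on $(p,\delta,\gamma)$ and may change from line to line.

\begin{Theorem}[\textbf{Square-Root Law}]\label{thm:BOHO}
Let $\epsilon\in(0,\frac12)$ and $k\ge1$. Every tuple in $\RD^*$ satisfies $\mathsf e\ge c\sqrt\epsilon$, and every tuple in $\RD_{BT}^{(k)}$ satisfies $\mathsf e\ge c\big(\sqrt\epsilon+\frac{\log 2k}{k}\big)$. Furthermore,
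\begin{align}
c\sqrt\epsilon\ &\le\ L(\epsilon)\ \le\ C\sqrt{\epsilon\log(1/\epsilon)},\label{eq:L}\\
c\Big(\sqrt\epsilon+\frac{\log2k}{k}\Big)\ &\le\ L_k(\epsilon)\ \le\ C\Big(k\epsilon+\frac{\log2k}{k}\Big).\label{eq:Lk}
\end{align}
\end{Theorem}

Thus $L(\epsilon)=\epsilon^{1/2+o(1)}$. If $k\le\sqrt{\epsilon^{-1}\log(1/\epsilon)}$, then $k^2/\log 2k\le2/\epsilon$, and \eqref{eq:Lk} determines $L_k(\epsilon)$ up to a constant factor. We prove the upper bounds next, and the lower bounds in Section \ref{sec:conv}.

\subsection{The FLCS Scheme for the BOHO Problem}
We may assume that $k\epsilon+\frac{\log2k}{k}$ is below a small constant. Otherwise the upper bound in \eqref{eq:Lk} follows from $L_k(\epsilon)\le1$, which is obtained by sending $Y$ losslessly.

Take $(S_1,S_2)=(X_1,X)$, $P_{W|S}=B_\delta$, and $U_1$ constant. Under \eqref{eq:law}, the product $YW$ is independent of $W$ and equals $-1$ with probability $q*\epsilon$. Let $U_2$ be the output of the optimal rate-distortion test channel for $YW$ at Hamming distortion $\gamma-\delta_k$, which is at least $\gamma/2$. Reconstruct $Y$ as $WU_2$. Then
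\[
I_1=0,\qquad I_2=h_b(q*\epsilon)-h_b(\gamma-\delta_k)\le r_2+Ck\epsilon,\qquad I_0=r_1+I_2 .
\]
Our assumption gives $\Pi_{1,k}\le r_1$. So the tuple $(r_1,\,I_2+\Pi_{2,k}+\vartheta_k,\,0,\,\gamma)$ satisfies \eqref{eq:m1}--\eqref{eq:m3} with $n=k$. This proves the upper bound in \eqref{eq:Lk}. The choice $k=\lceil\sqrt{\epsilon^{-1}\log(1/\epsilon)}\rceil$ gives the upper bound in \eqref{eq:L}.

\subsection{Consequences}
\begin{Corollary}\label{cor:cons}
The following hold in the BOHO problem.
\begin{enumerate}
\item Corollary \ref{cor:sqrt} becomes false if $t$ is replaced by any function that is $o(\sqrt\epsilon)$.
\item $\RD_{FLMC}\subsetneq\RD_{FLCS}$ for all sufficiently small $\epsilon$.
\item For every $k$, $\RD_{FLCS}\not\subseteq\RD^{(k)}_{BT}$ for all sufficiently small $\epsilon$.
\end{enumerate}
\end{Corollary}
\begin{proof}
1) Use the configuration above with distortion $\gamma$ in place of $\gamma-\delta_k$. Penalties of order $o(\sqrt\epsilon)$ would give an achievable tuple with $\mathsf e=o(\sqrt\epsilon)$.

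For 2) and 3), recall that for small $\epsilon$ the region $\RD_{FLCS}$ contains a tuple with $\mathsf e\le C\sqrt{\epsilon\log(1/\epsilon)}$. So 3) follows from Theorem \ref{thm:BOHO}. For 2), we show that \eqref{eq:FLMC} implies $\mathsf e\ge c\epsilon^{1/3}$. Note that every source pair has probability at least $\epsilon p/2$.

If $S_1=S_2$ almost surely, then $S_1$ is constant and $W$ is independent of the sources. The tuple is then in $\RD_{BT}^{(1)}$, with $Q=W$, and so $\mathsf e\ge c$.

Otherwise $P(S_1\ne S_2)\ge\epsilon p/2$, and Proposition \ref{prop:contain} gives $\Delta_2\ge\bar d_2+(\epsilon p/2)^{1/3}$. With $U=(W,U_1)$,
\[
\kappa R_1+R_2\ge\kappa I_0+(1-\kappa)I_2\ge\kappa I(X;U)+H(Y|U)-H(Y|U,U_2).
\]
Lemma \ref{lem:psi} below gives $\kappa I(X;U)+H(Y|U)\ge\kappa r_1+h_b(q)$. Also, $H(Y|U,U_2)\le h_b(\bar d_2)\le h_b(\gamma)+\beta(\bar d_2-\gamma)$. Hence $\mathsf e\ge\beta(\epsilon p/2)^{1/3}$.
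\end{proof}

Part 3) shows that no fixed extension of the BT region is tight. For $k=1$, this conclusion is due to \cite{WKA}. The square-root behavior excludes a much larger class of formulas.

\begin{Definition}[\textbf{Test Channel Formula}]\label{def:formula}
Fix the source alphabets, the distortion functions, and an integer $k$. A $k$-letter test channel formula consists of the following data, none of which depends on $P_{X_1,X_2}$.
\begin{enumerate}
\item A set $\mathcal C$ of channels from $(X_1^k,X_2^k)$ to a tuple $\mathbf V$ of auxiliary variables.
\item Finitely many inequalities $a_j\cdot(R_1,R_2,\Delta_1,\Delta_2)\ge\Phi_j$, with $a_j\in[0,\infty)^4\setminus\{0\}$.
\end{enumerate}
Each $\Phi_j$ is a fixed linear combination of terms $H(G|G')$ and $\E\,\phi(X_1^k,X_2^k,\mathbf V)$, where $G,G'$ are subtuples of $(X_1^k,X_2^k,\mathbf V)$. The alphabet size of $G$ and the values of $|\phi|$ are bounded uniformly over $\mathcal C$. The region of the formula is the closed convex hull of the nonnegative tuples that satisfy the inequalities for some channel in $\mathcal C$.
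\end{Definition}

The $k$-letter BT regions have this form. So does the BT outer bound \cite{Berger,Tung} on full-support sources. The definition also allows entropies of functions of bounded auxiliary variables, such as the sums that arise with linear codes.

\begin{Corollary}\label{cor:formula}
For the alphabets and distortion functions of the BOHO problem, no test channel formula, with any $k$, equals $\RD^*$ for all full-support source distributions.
\end{Corollary}
\begin{proof}
Suppose that such a formula exists. Let $P$ and $P'$ be the BOHO sources with noise parameters $\epsilon^2$ and $\epsilon$. Fix a channel in $\mathcal C$. The two versions of $(X_1^k,X_2^k,\mathbf V)$ can be coupled so that they agree outside an event of probability at most $k\epsilon$. Conditioning on the indicator of this event gives
\[
|H_P(G|G')-H_{P'}(G|G')|\le\bar h_b(k\epsilon)+k\epsilon\log|\mathcal G|,
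\]
where $\mathcal G$ is the alphabet of $G$. The expectations differ by $O(\epsilon)$. So each $\Phi_j$ changes by $O(\epsilon\log(1/\epsilon))$, uniformly over $\mathcal C$.

It follows that adding $O(\epsilon\log(1/\epsilon))$ to every coordinate maps the region of $P$ into the region of $P'$. By \eqref{eq:L}, the region of $P$ contains a tuple with $\mathsf e=O(\epsilon\sqrt{\log(1/\epsilon)})$. So the region of $P'$ contains a tuple with $\mathsf e=O(\epsilon\log(1/\epsilon))$. For small $\epsilon$, this contradicts $\mathsf e\ge c\sqrt\epsilon$.
\end{proof}

\begin{Remark}
Corollary \ref{cor:formula} does not exclude characterizations in which the admissible test channels vary with the source distribution.
\end{Remark}

\section{Proof of Theorem \ref{thm:BOHO}: The Converse}\label{sec:conv}
In this section and in Appendices \ref{app:erasure} and \ref{app:fourier}, $X$ and $Y$ denote blocks, and subscripts denote coordinates or sets of coordinates. The block observed by the helper is denoted by $A$.

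A \emph{system} of length $k$ consists of variables $U,V$ generated by $P_{U|A}P_{V|X,Y}$, and a reconstruction $\widehat Y\in\{-1,1\}^k$ that is a function of $(U,V)$. Note that $U-X-(Y,V)$ is a Markov chain. The \emph{excess} of the system is
\[
\eta\triangleq\mathsf e\Big(\frac1kI(X;U),\ \frac1kI(X,Y;V|U),\ \frac1k\E\,d_H(Y,\widehat Y)\Big).
\]

\begin{Proposition}\label{prop:system}
Every system of length $k$ has $\eta\ge c\big(\sqrt\epsilon+\frac{\log2k}{k}\big)$.
\end{Proposition}

This implies all the lower bounds in Theorem \ref{thm:BOHO}. For a code, let $U$ and $V$ be the two indices. Then $I(X;U)\le\log\Theta_1$ and $I(X,Y;V|U)\le\log\Theta_2$, so $\mathsf e\ge c\sqrt\epsilon$ on $\RD^*$. For $\RD_{BT}^{(k)}$, let $(U,V)=(V_1,V_2)$. Each value of $Q$ defines a system, and
\[
k(\kappa R_1+R_2)=k\kappa(R_1+R_2)+k(1-\kappa)R_2\ge\kappa I(A;U|Q)+I(X,Y;V|U,Q).
\]
Since $I(A;U|Q)\ge I(X;U|Q)$, the bound follows by averaging over $Q$.

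We use one identity and three lemmas. Let $\cT_s$ be a random set that contains each coordinate independently with probability $s$, and is independent of all other variables. For any set function $\Phi$, differentiation gives
\begin{equation}\label{eq:area}
\frac{d}{ds}\E\,\Phi(\cT_s)=\sum_i\E\big[\Phi(\cT_s\cup\{i\})-\Phi(\cT_s\setminus\{i\})\big].
\end{equation}
This is the identity behind the area theorem of \cite{AKB}.

The first lemma is a quantitative form of the convexity in Mrs.\ Gerber's lemma \cite{WZ}.

\begin{Lemma}\label{lem:psi}
Let $c_*=h_b(q)-\kappa h_b(\delta)$ and $\psi(a)=h_b(p*a)-\kappa h_b(a)-c_*$. There is $c_0\in(0,\kappa]$ such that $\psi(a)=\psi(1-a)\ge c_0\,d_b(a\|\delta)$ for all $a\in[0,\frac12]$.
\end{Lemma}

The second lemma is the comparison between noise and erasures from \cite{Sam,PW}.

\begin{Lemma}\label{lem:erasure}
Let $\lambda=(1-2p)^2$. For every system, every $i$, and every $s\in[0,1]$,
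\[
\E\,H(Y_i|U,Y_{\cT_s\setminus\{i\}})\ge\E\,H(Y_i|U,X_{\cT_{\lambda s}\setminus\{i\}}),
\]
where the expectations are over the random sets.
\end{Lemma}

The third lemma says that good quantizers are sensitive to their inputs. For a real function $m$ on $\{-1,1\}^{\cJ}$, write its Fourier expansion as $m(x)=\sum_{\cA\subseteq\cJ}\widehat m(\cA)\prod_{j\in\cA}x_j$. Its second moment under the uniform distribution is $\|m\|^2=\sum_\cA\widehat m(\cA)^2$.

\begin{Lemma}\label{lem:fourier}
Let $X$ be uniform on $\{-1,1\}^{\cJ}$, and let $W\in\{-1,1\}^{\cJ}$ have any joint distribution with $X$. Let $\mu=1-2\delta$ and $\xi_i(X)=\E[W_i|X]-\mu X_i$. Then
\[
\sum_{i\in\cJ}\sum_{\cA\subseteq\cJ}\frac{\widehat\xi_i(\cA)^2}{|\cA|+1}\le\frac{3}{\mu^2}\,D(P_{X|W}\|B_\delta).
\]
\end{Lemma}

The lemmas are proved in Appendices \ref{app:psi}, \ref{app:erasure} and \ref{app:fourier}.

\begin{proof}[Proof of Proposition \ref{prop:system}]
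There are five steps.

\textbf{Step 1.} Decomposing the excess.
Define
\[
F(s)=\frac1k\sum_{i=1}^k\E\,H(X_i|U,X_{\cT_s\setminus\{i\}}),\qquad
G(s)=\frac1k\sum_{i=1}^k\E\,H(Y_i|U,X_{\cT_s\setminus\{i\}}),
\]
and $\Psi(s)=G(s)-\kappa F(s)-c_*$. Both $F$ and $G$ are nonincreasing. The quantity $\Psi(s)$ is the average of $\psi$ over the posterior probabilities $P(X_i=-1|U,X_{\cT_s\setminus\{i\}})$, so $\Psi\ge0$. By \eqref{eq:area} and Lemma \ref{lem:erasure},
\begin{equation}\label{eq:FG}
\E\,H(X_{\cT_s}|U)=k\int_0^sF(u)\,du,\qquad
\E\,H(Y_{\cT_s}|U)\ge k\int_0^sG(\lambda u)\,du\ge k\int_0^sG(u)\,du .
\end{equation}
Let
\[
\ell_i=-\E\log B_\gamma(Y_i|\widehat Y_i)=h_b(\gamma)+\beta\big(P(Y_i\ne\widehat Y_i)-\gamma\big).
\]
Then $\ell_i\ge H(Y_i|U,V)$. Hence, for every $\cT\subseteq[1,k]$,
\begin{equation}\label{eq:N}
N(\cT)\triangleq I(X_\cT,Y_\cT;V|U)+\sum_{i\in\cT}\ell_i\ \ge\ H(Y_\cT|U).
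\end{equation}
The definition of $\eta$ can be rearranged as
\begin{equation}\label{eq:Nfull}
\frac1kN([1,k])=\eta+\frac\kappa kH(X|U)+c_*=\eta+\int_0^1\big(G(s)-\Psi(s)\big)\,ds .
\end{equation}
Combining \eqref{eq:FG}--\eqref{eq:Nfull} gives
\begin{equation}\label{eq:slack}
\eta\ge\int_0^1\big(G(\lambda s)-G(s)+\Psi(s)\big)\,ds ,
\end{equation}
and the integrand is nonnegative.

\textbf{Step 2.} Extracting a quantizer from the helper.
Revealing a random set of coordinates brings a posterior distribution closer to a product, an idea used for instance in \cite{Mon}. Here we need an error that is linear in $\eta$.

From now on, let $\cT=\cT_\lambda$ and $\cJ=[1,k]\setminus\cT$. For $i\in\cJ$, let $W_i$ be the more likely value of $X_i$ given $(\cT,U,X_\cT)$, with ties resolved as $1$. Let $a_i\in[0,\frac12]$ be the conditional probability that $X_i\neq W_i$. Define
\[
\mathsf D_1\triangleq D\big(P_{X_\cJ|\cT,U,X_\cT}\,\big\|\,B_\delta(\cdot|W)\big).
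\]
Given $i\in\cJ$, the set $\cT$ has the distribution of $\cT_\lambda\setminus\{i\}$. So $\E\sum_{i\in\cJ}h_b(a_i)=k(1-\lambda)F(\lambda)$ and $\E\sum_{i\in\cJ}\psi(a_i)=k(1-\lambda)\Psi(\lambda)$. By \eqref{eq:FG}, $\E\,H(X_\cJ|U,X_\cT)=k\int_\lambda^1F(s)\,ds$. Therefore
\[
\mathsf D_1=k\int_\lambda^1\big(F(\lambda)-F(s)\big)\,ds+\E\sum_{i\in\cJ}d_b(a_i\|\delta).
\]
By Lemma \ref{lem:psi} and $c_0\le\kappa$,
\begin{align}
\frac{c_0\mathsf D_1}{k}&\le\kappa\int_\lambda^1\big(F(\lambda)-F(s)\big)\,ds+(1-\lambda)\Psi(\lambda)\nonumber\\
&=\int_\lambda^1\big(G(\lambda)-G(s)+\Psi(s)\big)\,ds\ \le\ \eta .\label{eq:D1}
\end{align}
The last inequality uses $G(\lambda)\le G(\lambda s)$ and \eqref{eq:slack}.

\textbf{Step 3.} The quantization is predictable from $X$.
For signs $w$ and $\hat y$, define a distribution on pairs $(x,y)$ by
\[
P^*(x,y|w,\hat y)=B_\gamma(y|\hat y)\,\frac{B_\delta(x|w)B_p(y|x)}{B_q(y|w)} .
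\]
Let $\Omega=(\cT,U,V,X_\cT,Y_\cT)$ and
\[
\mathsf D_2\triangleq D\Big(P_{X_\cJ,Y_\cJ|\Omega}\,\Big\|\,\prod_{i\in\cJ}P^*(\cdot,\cdot|W_i,\widehat Y_i)\Big).
\]
The noise block $Z$ is independent of $(X,U)$. So for each value of $\cT$,
\begin{align*}
H(X_\cJ,Y_\cJ|U,V,X_\cT,Y_\cT)={}&H(X_\cJ|U,X_\cT)+|\cJ|h_b(p)\\
&-I(X,Y;V|U)+I(X_\cT,Y_\cT;V|U).
\end{align*}
Expanding the logarithm of $P^*$ gives
\begin{align}
\mathsf D_2&=\mathsf D_1+N([1,k])-\E\,N(\cT)+\E\sum_{i\in\cJ}\log B_q(Y_i|W_i)\nonumber\\
&\stackrel{(a)}{\le}\mathsf D_1+k\eta+k\int_0^1G(s)\,ds-k\int_0^\lambda G(s)\,ds-k(1-\lambda)G(\lambda)\nonumber\\
&\stackrel{(b)}{\le}\mathsf D_1+k\eta\ \le\ Ck\eta .\label{eq:D2}
\end{align}
In (a) we use \eqref{eq:FG}--\eqref{eq:Nfull}, together with $-\E\log B_q(Y_i|W_i)\ge H(Y_i|U,X_\cT)$ for each fixed $\cT$. In (b) we use the monotonicity of $G$.

Let $b_i=P(Y_i=1|X_\cJ,\Omega)$. By the chain rule for divergence and the subadditivity of entropy,
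\begin{equation}\label{eq:bi}
\E\sum_{i\in\cJ}d_b\big(b_i\,\big\|\,P^*(y=1|X_i,W_i,\widehat Y_i)\big)\le\mathsf D_2 .
\end{equation}
Since $U-X-(Y,V)$ is a Markov chain, $b_i$ is a function of $(\cT,X,Y_\cT,V)$ alone. On the other hand,
\[
\log\frac{P^*(y=1|x,w,\hat y)}{P^*(y=-1|x,w,\hat y)}=x\,h_b'(p)+\hat y\,h_b'(\gamma)-w\,h_b'(q),
\]
and $h_b'(\gamma)>h_b'(q)>0$. So for each $x$, the four values of $P^*(y=1|x,w,\hat y)$ are distinct. Let $2\zeta>0$ be the smallest gap between them, over both values of $x$.

Let $W_i'$ be the first entry of a pair $(w,\hat y)$ for which $P^*(y=1|X_i,w,\hat y)$ is closest to $b_i$, with a fixed rule for ties. If $W_i'\ne W_i$, the two arguments of the $i$th term in \eqref{eq:bi} differ by at least $\zeta$. By Pinsker's inequality, that term is then at least $2\zeta^2$. Hence $\E\,d_H(W,W')\le\mathsf D_2/(2\zeta^2)$.

Now $W$ is a function of $(\cT,X,U)$, and $W'$ is a function of $(\cT,X,Y,V)$. They are therefore independent given $(\cT,X)$. With $m_i\triangleq\E[W_i|\cT,X]$, this implies
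\[
P(W_i\ne W_i'|\cT,X)\ge\frac{1-|m_i|}{2}\ge\frac{1-m_i^2}{4}.
\]
By \eqref{eq:D2}, we conclude that
\begin{equation}\label{eq:predict}
\E\sum_{i\in\cJ}(1-m_i^2)\le Ck\eta .
\end{equation}

\textbf{Step 4.} The bound $\eta\ge c\sqrt\epsilon$.
We may assume $\eta\le\eta_0$ for a small constant $\eta_0$, since otherwise the proposition is immediate.

Condition on $\Xi=(\cT,X_\cT)$. Then $X_\cJ$ is uniform, and we regard $m_i$ and $\xi_i=m_i-\mu X_i$ as functions of $X_\cJ$. Write
\[
\langle z_i\rangle\triangleq\frac{1}{k(1-\lambda)}\,\E\sum_{i\in\cJ}z_i
\]
for the average over $\Xi$ and $i$, so that $\langle1\rangle=1$. By convexity of divergence, $D(P_{X_\cJ|W,\Xi}\|B_\delta)\le\mathsf D_1$. Apply Lemma \ref{lem:fourier} for each value of $\Xi$ and use \eqref{eq:D1} to get
\begin{equation}\label{eq:low}
\Big\langle\sum_\cA\frac{\widehat\xi_i(\cA)^2}{|\cA|+1}\Big\rangle\le C\eta .
\end{equation}
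By \eqref{eq:predict}, $\langle\|m_i\|^2\rangle^{1/2}\ge1-\delta$ if $\eta_0$ is small. The triangle inequality then gives
\begin{equation}\label{eq:mass}
\langle\|\xi_i\|^2\rangle^{1/2}\ge1-\delta-\mu=\delta .
\end{equation}

We now use the noise $E$. Given $\Xi$, the chain $W-A_\cJ-X_\cJ$ is Markov. The function $\E[W_i|\Xi,A_\cJ]$ is bounded by $1$ in absolute value. Its Fourier coefficients are $(1-2\epsilon)^{-|\cA|}\widehat m_i(\cA)$, because averaging over the noise multiplies the coefficient of $\cA$ by $(1-2\epsilon)^{|\cA|}$. Therefore
\[
1-\|m_i\|^2\ge\sum_\cA\big((1-2\epsilon)^{-2|\cA|}-1\big)\widehat m_i(\cA)^2\ge4\epsilon\sum_\cA|\cA|\,\widehat m_i(\cA)^2 .
\]
The coefficients of $\xi_i$ and $m_i$ differ only at $\cA=\{i\}$, where $|\widehat\xi_i(\cA)|\le2$. So \eqref{eq:predict} yields
\begin{equation}\label{eq:high}
\Big\langle\sum_\cA(|\cA|+1)\,\widehat\xi_i(\cA)^2\Big\rangle\le9+\frac{C\eta}{\epsilon}.
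\end{equation}
By the Cauchy-Schwarz inequality and \eqref{eq:low}--\eqref{eq:high},
\[
\delta^4\le\langle\|\xi_i\|^2\rangle^2\le C\eta\Big(9+\frac{C\eta}{\epsilon}\Big).
\]
For $\eta_0$ small enough, this gives $\eta\ge c\sqrt\epsilon$.

\textbf{Step 5.} The bound $\eta\ge c\frac{\log2k}{k}$.
Since $|\cA|\le k$, \eqref{eq:low} and \eqref{eq:mass} give $\eta\ge c/(k+1)$. This settles the case of bounded $k$. So let $k$ be large, and assume $\eta\le\frac{\log k}{k}$, since otherwise there is nothing to prove. We adapt the anti-concentration argument behind the logarithmic redundancy of lossy compression and channel simulation \cite{ZYW,SrW}.

Let
\[
\imath=\log\frac{P(X_\cJ|W,\Xi)}{B_\delta(X_\cJ|W)} .
\]
Then $\E\,\imath\le\mathsf D_1\le Ck\eta$. The negative part of a log-likelihood ratio has mean at most $\frac{\log e}{e}<1$, so $\E|\imath|\le\mathsf D_1+2$. Since $X_\cJ$ is uniform given $\Xi$, Bayes' rule gives
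\[
h_b'(\delta)\big(d_H(X_\cJ,W)-z(W,\Xi)\big)=\imath-\log P(W|X_\cJ,\Xi)
\]
for some function $z$. By \eqref{eq:predict} and the concavity of $h_b$,
\[
H(W|X_\cJ,\Xi)\le\E\sum_{i\in\cJ}h_b\Big(\frac{1-|m_i|}{2}\Big)\le k\,\bar h_b(C\eta)\le C\log^2k .
\]
Hence $\E|d_H(X_\cJ,W)-z(W,\Xi)|\le C\log^2k$. By the Markov and Chebyshev inequalities, the event
\[
\big\{|d_H(X_\cJ,W)-z(W,\Xi)|\le k^{1/4}\big\}\cap\big\{|\cJ|\ge(1-\lambda)k/2\big\}
\]
has probability at least $\frac12$ for large $k$.

Now keep the distribution of $(W,\Xi)$, but draw $X_\cJ$ from $B_\delta(\cdot|W)$. Then $d_H(X_\cJ,W)$ is conditionally binomial with parameters $(|\cJ|,\delta)$. When $|\cJ|\ge(1-\lambda)k/2$, each of its values has probability at most $C/\sqrt k$. So the same event has probability at most $Ck^{-1/4}$. By the data processing inequality,
\[
Ck\eta\ge\E\,\imath\ge\frac12\log\frac{k^{1/4}}{C}-1 .
\]
This gives $\eta\ge c\frac{\log2k}{k}$ for large $k$. Together with Step 4, it proves the proposition.
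\end{proof}

\section{Conclusions}\label{sec:conc}
Exact channel simulation gives an inner bound that contains the FLMC region and reduces the penalty for $\epsilon$-correlated components to $O(\sqrt{\epsilon\log(1/\epsilon)})$. A converse for the BOHO problem shows that the exponent $1/2$ is optimal over all codes. It also rules out test channel formulas for the two-encoder region.

The exact order of $L(\epsilon)$, between $\sqrt\epsilon$ and $\sqrt{\epsilon\log(1/\epsilon)}$, remains open. By \eqref{eq:Lk}, the logarithm is necessary for $k$-letter BT schemes with $k=O(\sqrt{\epsilon^{-1}\log(1/\epsilon)})$. Removing it would require much longer quantizers whose sensitivity meets Lemma \ref{lem:fourier} up to a constant factor.

\appendices
\section{Proof of Proposition \ref{prop:contain}}\label{app:contain}
For a $0$-correlated configuration, $\delta_n=\Pi_{i,n}=0$ and $\vartheta_n\to0$. Since $\RD_{FLCS}$ is closed, it contains $\RD_{CC}$.

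Let $p_{min}=\min_{s,w}P_{S_1,W}(s,w)>0$ and $b=\max\{|\cS|,|\cW|\}$. The following facts are read from the definitions in \cite[Theorem 3]{SP} by dropping nonnegative terms. First,
\[
x_n=1-p(\tau)+p(\tau)\delta_n+\epsilon,\qquad
0\le p(\tau)\le\frac{p_{min}}{p_{min}+\tau/b},\qquad
\tau\ge b\sqrt{\frac{\ln8b}{n}} .
\]
Second, $E_n\ge h_b(\delta_n)/n$, $\Gamma_n\ge8x_n\log|\cX_1\times\cX_2|$, $\Lambda_n\ge0$, and
\[
\theta_n\ge\frac1n\Big[\log\Big(\frac{2n\tau^2}{|\cS|^2}-\ln2|\cS|\Big)+|\cS|+1\Big]+\tau\sum_{s\in\cS}\log\frac1{P_{S_1}(s)} .
\]
In particular, $x_n\ge\delta_n$.

If $|\cS|=1$, the configuration is $0$-correlated, and the tuples in \eqref{eq:FLMC} lie in $\RD_{CC}$. Let $|\cS|\ge2$. Then $|\cX_1|\ge2$, because $p_{min}>0$. Since $\bar h_b(a)\le h_b(a)+2a$,
\[
\Pi_{i,n}\le\frac{h_b(\delta_n)}{n}+3\delta_n\log|\cX_1\times\cX_2|\le E_n+\Gamma_n .
\]
In the bound on $\theta_n$, the argument of the first logarithm is at least $\ln(32|\cS|)>2$, so the bracket is at least $4$. The sum is at least $|\cS|\log|\cS|$, and $\tau\ge n^{-1/2}$. Using $\log(1+y)\le2\sqrt y$, we obtain
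\[
\vartheta_n\le\frac4n+\frac{2\log|\cS|}{\sqrt n}\le\theta_n .
\]
So \eqref{eq:FLMC} implies \eqref{eq:m1}--\eqref{eq:m3} with the same configuration and the same $n$.

Finally, $x_n\ge1-p(\tau)\ge\frac{1}{1+\sqrt n}\ge\frac1{2\sqrt n}$. If $n\le\epsilon^{-2/3}$, this gives $2x_n\ge\epsilon^{1/3}$. Otherwise, $x_n\ge\delta_n\ge1-e^{-\epsilon^{1/3}}\ge\frac12\epsilon^{1/3}$. \qed

\section{Proof of Lemma \ref{lem:psi}}\label{app:psi}
The symmetry of $\psi$ is clear. Let $\rho=1-2p$ and $\mu=1-2\delta$, and use the variable $u=1-2a\in[0,1]$. Put $\omega(u)=\rho\artanh(\rho u)/\artanh(u)$. Then $\kappa=\omega(\mu)$, and for $u\in(0,1)$,
\[
\ln2\cdot\frac{d\psi}{du}=\kappa\artanh(u)-\rho\artanh(\rho u)=\artanh(u)\big(\omega(\mu)-\omega(u)\big).
\]
Let $\chi(u)=u\artanh'(u)/\artanh(u)$. This is the mean of the distribution on the odd positive integers $j$ with weights proportional to $u^j/j$, so it is strictly increasing. Hence
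\[
\frac{u\,\omega'(u)}{\omega(u)}=\chi(\rho u)-\chi(u)<0 .
\]
It follows that on $[0,\frac12]$ the function $\psi$ vanishes at $a=\delta$, is positive elsewhere, and has $\psi''(\delta)>0$. The function $d_b(\cdot\|\delta)$ has the same three properties. Their ratio therefore extends to a positive continuous function on $[0,\frac12]$. Take $c_0$ to be the smaller of its minimum and $\kappa$. \qed

\section{Proof of Lemma \ref{lem:erasure}}\label{app:erasure}
The strong data processing inequality for the binary symmetric channel \cite{AG,PW} states the following. If $O-X_j-Y_j$ is a Markov chain and $P_{Y_j|X_j}=B_p$, then $I(O;Y_j)\le\lambda I(O;X_j)$.

Let $j\ne i$. Let $O'$ consist of $U$ and any coordinates of $X$ and $Y$ with indices other than $i$ and $j$. Since $Z_j$ is independent of $(O',X_j,Y_i)$, the inequality applies conditionally on $O'$, with $O=Y_i$. It gives
\[
H(Y_i|O',Y_j)\ge\lambda H(Y_i|O',X_j)+(1-\lambda)H(Y_i|O').
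\]
Apply this to each $j\in\cT_s\setminus\{i\}$ in turn. Each $Y_j$ is replaced by $X_j$ with probability $\lambda$, and is deleted otherwise. The set of retained coordinates has the distribution of $\cT_{\lambda s}\setminus\{i\}$. \qed

\section{Proof of Lemma \ref{lem:fourier}}\label{app:fourier}
For $\cR\subseteq\cJ$, let $\Phi(\cR)=D\big(P_{X_\cR|W}\|B_\delta(\cdot|W_\cR)\big)$. Fix $i\notin\cR$, and put
\[
e=\E[X_i|W,X_\cR]-\mu W_i .
\]
By the chain rule and Pinsker's inequality,
\[
\Phi(\cR\cup\{i\})-\Phi(\cR)=D\big(P_{X_i|W,X_\cR}\|B_\delta(\cdot|W_i)\big)\ge\frac{\E\,e^2}{2\ln2}.
\]
Since $X_i$ is uniform and independent of $X_\cR$, and $W_i^2=1$,
\[
\E[e|X_\cR]=-\mu\,\E[W_i|X_\cR],\qquad \E[W_ie|X_\cR]=\E[W_iX_i|X_\cR]-\mu .
\]
The same independence gives $\E[W_i|X_\cR,X_i]=\E[W_i|X_\cR]+X_i\,\E[W_iX_i|X_\cR]$. Hence
\[
\E[\xi_i|X_\cR,X_i]=-\frac1\mu\,\E[e|X_\cR]+X_i\,\E[W_ie|X_\cR].
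\]
The two terms on the right are orthogonal. By Jensen's inequality,
\[
\sum_{\cA\subseteq\cR\cup\{i\}}\widehat\xi_i(\cA)^2\le(1+\mu^{-2})\,\E\,e^2\le\frac3{\mu^2}\big(\Phi(\cR\cup\{i\})-\Phi(\cR)\big).
\]
Now take $\cR=\cT_s\setminus\{i\}$, where $\cT_s$ is a random subset of $\cJ$. A given set $\cA$ is contained in $\cR\cup\{i\}$ with probability at least $s^{|\cA|}$. Summing over $i$ and using \eqref{eq:area},
\[
\sum_{i\in\cJ}\sum_{\cA\subseteq\cJ}s^{|\cA|}\,\widehat\xi_i(\cA)^2\le\frac3{\mu^2}\,\frac{d}{ds}\E\,\Phi(\cT_s).
\]
Integrating over $s\in[0,1]$ proves the lemma. \qed

\end{document}
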